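\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\G}{\Gamma}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Pure $O$-sequences for matroids with rank plus four parallel classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the $h$-vector of a matroid is a pure $O$-sequence
  whenever its dual has at most $\text{rank}+4$ parallel classes, of
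  arbitrary sizes.  Equivalently, Stanley's conjecture holds for all
  series extensions of matroids of rank at most four.  This contains
  the theorems of Constantinescu, Kahle, and Varbaro on
  $(\text{rank}+2)$-partite duals and on Cohen-Macaulay type at most
  five, as well as the rank four theorem of Klee and Samper.  The
  proof is constructive and uses no computer.
\end{abstract}

\maketitle

\section*{Introduction}

No description of the $h$-vectors of matroids is known, and even
necessary conditions are hard to establish.  One candidate comes from
commutative algebra.  An \emph{order ideal} is a finite nonempty set of
monomials that is closed under division.  It is \emph{pure} if its
maximal monomials have the same degree, and then the sequence that
counts its monomials by degree is a \emph{pure $O$-sequence}.

\begin{conjecture*}[Stanley \cite{S77}]
  Every matroid has a pure $O$-sequence as its $h$-vector.
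\end{conjecture*}

The conjecture is known for cographic~\cite{Me01}, paving~\cite{MNRV},
and cotransversal matroids~\cite{Oh13}, and for positroids~\cite{HLO}.
It also holds in corank two~\cite{DKK}, in rank at most
three~\cite{DKK,HSZ}, and in rank four~\cite{KS}.  Oh recently gave a
new proof in rank four and surveyed further cases~\cite{Oh26}.

Constantinescu and Varbaro~\cite{CV} organized the problem by the
number $p$ of parallel classes of the dual matroid.  If the dual has
rank $d$, they settled the case $p\le d+1$.  Constantinescu, Kahle,
and Varbaro~\cite[Section~2]{CKV} reached $p\le d+2$.  We add two
further steps.

\begin{theorem*}
  Let $\Delta$ be a matroid of rank $d$ with at most $d+4$ parallel
  classes.  Then the $h$-vector of the dual of $\Delta$ is a pure
  $O$-sequence.
\end{theorem*}

The dual of such a $\Delta$ is a series extension of a matroid of rank
$p-d\le4$.  Its own rank is unbounded, and so are its corank and its
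Cohen-Macaulay type.  The theorem of Klee and Samper~\cite{KS} is the
case in which every class is a single element.

\subsection*{Compatible order ideals}
We treat the sizes of the classes as weights.  Following Klee and
Samper, we fix a basis and split the $h$-polynomial into pieces
indexed by the independent sets $I$ disjoint from it.  Each piece
needs an order ideal, and these have to fit together
(Proposition~\ref{prop:glue}).  Without weights, the pieces with
$|I|\ge3$ have degree at most one.  With weights they are unions of
boxes, and whether they fit depends on inequalities between sums of
weights.  We control these inequalities by one matching between $I$
and the basis (Lemma~\ref{lem:sigma}).  For $|I|=2$ we use the
staircases that solve the corank two case~\cite{CV,DKK}.  They are the
subject of Section~\ref{sec:stairs}.

\subsection*{Purity}
A piece of too small degree has to lie under a larger one.  This
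prescribes the first step of certain staircases, which can conflict
with the matching.  In Section~\ref{sec:basis} we choose the basis so
that only eight exceptional staircases remain.  The pieces with
$|I|=3$ are then built in Section~\ref{sec:main}, which ends with the
proof of the theorem.

\subsection*{The search for a counterexample}
We do not settle the full conjecture.  Section~\ref{sec:search}
records what the theorem excludes and where the method stops.

\section{Series classes and compatible order ideals}\label{sec:glue}

We use the terminology of~\cite{Ox}.  Let $M$ be a matroid on $E$ of
corank $d$, with positive integer \emph{weights} $a=(a_e)_{e\in E}$,
and put $a(S)=\sum_{e\in S}a_e$.  The \emph{series extension} $M(a)$
replaces each $e$ by $a_e$ elements in series.  If $\Delta$ is a
loopless matroid of rank $d$ with $p$ parallel classes of sizes $a_e$,
then its dual is $M(a)$, where $M$ is the dual of the simplification
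of $\Delta$ and has rank $p-d$.

Write $H(M)=\sum_i h_it^i$ for the $h$-polynomial of $M(a)$, and
$\langle n\rangle=1+t+\dots+t^{n-1}$.  A subset of $M(a)$ is
independent exactly when the classes it contains entirely form an
independent set of $M$.  Therefore
\begin{equation}\label{eq:H}
  (1-t)^dH(M)=\sum_{S\text{ independent}}t^{a(S)}\prod_{e\notin S}(1-t^{a_e}).
\end{equation}
Thus $H$ is multiplicative on direct sums, a loop $e$ contributes
$\langle a_e\rangle$, and a coloop contributes $1$.  For any other $e$,
\begin{equation}\label{eq:dc}
  H(M)=\langle a_e\rangle H(M\sm e)+t^{a_e}H(M/e).
\end{equation}

Fix a basis $B$ and let $F=E\sm B$.  From now on $I$ and $J$ denote
independent subsets of $F$, and $M_I=(M/I)|B$.  Grouping the terms
of~\eqref{eq:H} by $I=S\cap F$ gives a weighted form of the
decomposition in~\cite[Section~3]{KS}:
\begin{equation}\label{eq:dec}
  H(M)=\sum_I t^{a(I)}H(M_I)\prod_{e\in F\sm I}\langle a_e\rangle .
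\end{equation}

The \emph{support} of $i\in F$ is the set $D_i\subseteq B$ for which
$D_i\cup i$ is a circuit.  The set $D_I=\bigcup_{i\in I}D_i$ consists
of the elements of $M_I$ that are not coloops.  An element of $D_i$ is
\emph{private} to $i$ in $I$ if it is not in $D_{I\sm i}$.  If $K$ is
a circuit of $M_J$, then $K\cup J'$ is a circuit of $M$ for some
$J'\subseteq J$, and $K$ is a union of circuits of $M_I$ for every
$I\supseteq J$.

For a vector $w$ of positive integers indexed by $I$, the \emph{box}
with \emph{corner} $w$ is the set of monomials $\prod_{i\in
  I}x_i^{n_i}$ with all $n_i<w_i$.  We say that an order ideal
\emph{contains $w$} if it contains this box.

\begin{definition}
  A family of order ideals $\G_I$, in the variables $x_i$ with $i\in
  I$, is \emph{compatible} if the following hold for all $I$.
  \begin{enumerate}
  \item[(C1)] $\G_I$ has generating function $H(M_I)$, and it is a
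    union of boxes whose corners have coordinate sum $a(D_I)$.
  \item[(C2)] For $i\in I$, the restriction of each of these corners
    to $I\sm i$ is contained in $\G_{I\sm i}$.
  \item[(C3)] If $D_I\ne B$, then $\G_I\subseteq\G_{I\cup e}$ for some
    $e\in F\sm I$.
  \end{enumerate}
\end{definition}

The next proposition adapts the gluing argument
of~\cite[Section~3]{KS}.

\begin{proposition}\label{prop:glue}
  If a compatible family exists, then the $h$-vector of $M(a)$ is a
  pure $O$-sequence.
\end{proposition}
\begin{proof}
  Let $\G$ consist of the monomials $\mu\nu\prod_{i\in I}x_i^{a_i}$,
  where $\mu\in\G_I$ and $\nu$ is a monomial in the variables $x_e$,
  $e\in F\sm I$, with exponents below $a_e$.  Such a monomial
  determines $I$, so $\G$ has generating function $H(M)$
  by~\eqref{eq:dec}.  Division by a variable stays in the part indexed
  by $I$, unless it is some $x_i$ with $i\in I$ and $x_i\nmid\mu$.  In
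  that case $\mu\in\G_{I\sm i}$ by (C2).  Hence $\G$ is an order ideal.

  In a maximal monomial of $\G$, the exponents of $\nu$ are $a_e-1$ and
  $\mu$ is maximal in $\G_I$.  Moreover $D_I=B$ by (C3).  By (C1) the
  degree is $a(E)-|F|$.
\end{proof}

Order $B$ by increasing weight and fix any linear order on $F$.  For
$i\in I$ define
\[
  \sigma_I(i)=\min\{\beta\in B: i\in\cl(B_{\le\beta}\cup I_{>i})\}.
\]
This is the Jordan--H\"older matching of two flags of flats, as
in~\cite{Ab}.  We also regard $\sigma_I$ as the corner whose
coordinates are the weights of the elements $\sigma_I(i)$.

\begin{lemma}\label{lem:sigma}
  The map $\sigma_I$ has the following properties.
  \begin{enumerate}
  \item[(a)] It is injective, and its image is the complement of the
    lexicographically first basis of $M_I$.
  \item[(b)] If $J\subseteq I$, then $\sigma_I\le\sigma_J$ on $J$, with
    equality if $I\sm J$ precedes $J$.
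  \item[(c)] We have $\sigma_I(i)\le\max D_i$, and $\sigma_I(i)\ge x$
    if $x$ is private to $i$.
  \item[(d)] If $\max B\in D_I$, then $\max B$ is matched to the last
    element of $I$ whose support contains it.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By the exchange property, $\sigma_I(i)=\beta$ exactly when $\beta$
  lies in $\cl(B_{<\beta}\cup I_{\ge i})$ but not in
  $\cl(B_{<\beta}\cup I_{>i})$.  So each $\beta\in\cl(B_{<\beta}\cup
  I)$ is attained once and no other $\beta$ is attained.  This is (a).
  The rest follows from the definition, since $j$ lies in the
  hyperplane $\cl(B\sm x)$ exactly when $x\notin D_j$.
\end{proof}

\section{Staircases}\label{sec:stairs}

Until the proof of Theorem~\ref{thm:main}, $M$ is connected of rank
four.

\begin{notation}
  We write $B=\{\bb1,\bb2,\bb3,\bb4\}$ in order of increasing weight.
  A bold string such as $\bb{13}$ denotes a subset of $B$.  In corners,
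  sums, and inequalities, elements and subsets of $B$ stand for their
  weights.  For comparisons we add a small generic real vector to $a$,
  so that distinct subsets have distinct weights.  This is harmless:
  every coordinate of a corner is the weight of a subset, and only
  weak inequalities between coordinates are needed in the end.
\end{notation}

We take $\G_\emptyset=\{1\}$, and for $\G_i$ the box with corner $D_i$.
Now let $J=\{p<q\}$.  The matroid $M_J$ has corank two.  Its series
classes, which we call the \emph{classes of $J$}, partition $D_J$, and
their complements in $D_J$ are its circuits.  Since $D_p$ and $D_q$ are
unions of circuits, each of the private sets
\[
  X=D_p\sm D_q,\qquad Y=D_q\sm D_p
\]
is a class or empty.  Put $(u,v)=(\sigma_J(p),\sigma_J(q))$.  By
Lemma~\ref{lem:sigma}, $v=\max D_q$ and $u$ is the largest element of
$D_J$ outside the class of $v$.  In particular $u\in X$ or $u<v$.

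An ordering of the classes defines the \emph{staircase}
$P_1|\cdots|P_n$, the union of the boxes with corners
\[
  (P_1+\dots+P_m,\ P_{m+1}+\dots+P_n),\qquad 1\le m<n.
\]
We say that $P_1$ is at the end of $p$ and $P_n$ at the end of $q$.
Write $f$, $g$, and $W$ for the weights of $P_1$, $P_n$, and $D_J$.
The first corner is $(f,W-f)$ and the last is $(W-g,g)$.  The
generating function is
\[
  \frac{1-\sum_m t^{W-a(P_m)}+(n-1)t^W}{(1-t)^2}.
\]
Any two circuits of $M_J$ have union $D_J$, so this equals $H(M_J)$
by~\eqref{eq:H} and inclusion--exclusion.  Hence every staircase
satisfies (C1).

\begin{definition}
  In the \emph{standard} staircase, the heaviest class other than $X$
  comes last, and the others precede it in order of decreasing weight.
  If $X\ne\emptyset$, the \emph{forced} staircase is obtained from the
  standard one by moving $X$ to the front.  A staircase is
  \emph{regular} if $f\ge u$, and \emph{square} if it contains
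  $(u+\bb1,v+\bb1)$.
\end{definition}

\begin{lemma}\label{lem:stair}
  Consider a standard or forced staircase.
  \begin{enumerate}
  \item[(a)] It satisfies {\rm(C2)}.  If $X$ comes first, the first
    corner is $(X,D_q)$.
  \item[(b)] We have $(u,v)\le(W-g,g)$.  This part holds in any rank.
  \item[(c)] It is regular, unless it is forced with
    $X\subseteq\bb{12}$ and $u\notin X$.
  \item[(d)] It is square if it has four classes, or two classes of
    size two, or if it is regular with three classes, one of which has
    size two and contains $\bb4$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $f\ge X$ and $g\ge Y$, which gives (a).  The class of $v$ is
  not $X$, so $g\ge v$.  If the class of $u$ is last, then $u\notin X$,
  so $u<v$ and the class of $v$ is not last.  In any case some class
  other than the last contains an element $\ge u$.  This gives (b) and
  shows that standard staircases are regular.  If $X$ contains $\bb3$
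  or $\bb4$, then $u\in X$, and (c) follows.

  For (d), with four classes $v$ is last and $u$ is first or second,
  so the middle corner works.  With two classes of size two, $g$ is at
  least the weight of the class of $v$, and the first class contains an
  element $\ge u$.  In the third case the class of $\bb4$ is the
  heaviest, and it sits at the end of the element matched to $\bb4$.
  The corner that separates it from the other two classes works.
\end{proof}

One further staircase will be needed.  If $D_p=\bb{124}$,
$D_q=\bb{123}$, and $\bb{12}$ is a class, we call
$\bb4|\bb{12}|\bb3$ \emph{special}.  It has corners $(\bb4,\bb{123})$
and $(\bb{124},\bb3)$, and $(u,v)=(\bb4,\bb3)$.  It is regular and
satisfies (C2) and $(u,v)\le(W-g,g)$.

\section{The choice of a basis}\label{sec:basis}

For any basis, if a class $P$ of $\{i,j\}$ lies in $D_i\cap D_j$, then
the circuit $D_{\{i,j\}}\sm P$ of $M_{\{i,j\}}$ differs from $D_i$ and
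$D_j$.  It therefore forms a circuit of $M$ together with $i$ and $j$.
Consequently:
\begin{itemize}
\item[($*$)] If $M$ has no spanning circuit and $D_i\cup D_j=B$, then
  every class inside $D_i\cap D_j$ has at least two elements.  In
  particular $|D_i\cap D_j|\ne1$.
\end{itemize}

\begin{lemma}\label{lem:basis}
  There are a basis $B$ and an element $k\in F$ of one of two types.
  \begin{enumerate}
  \item[I.] $D_k=B$.  Either some element has support $\bb{134}$, or
    there is no $q$ with support $\bb{234}$ such that $\bb{23}$ is a
    class of $\{k,q\}$.
  \item[II.] $M$ has no spanning circuit, $D_k=\bb{124}$, and some
    $\ell\in F$ has support $\bb{123}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that $e_1,\dots,e_5$ is a spanning circuit, listed by
  increasing weight.  Try $k=e_4$, with the other four elements as
  basis.  If no element has support $\{e_1,e_3,e_5\}$, take $k=e_3$
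  instead.  For an element $q$ as in the statement, $\{e_1,e_5\}$ would
  be a circuit of $M_{\{k,q\}}$.  Then $\{q,e_1,e_3,e_5\}$ would be a
  circuit of $M$, which we just excluded.

  Suppose that there is no spanning circuit.  There is a circuit of
  size four.  Indeed, if all supports for some basis have size at most
  two, then by connectedness two supports of size two share exactly one
  element, and the remark above gives such a circuit.  So we can choose
  a basis with $D_i=B\sm z$ for some $i$ and $z$.  By connectedness some
  $D_j$ contains $z$ and meets $D_i$.  By ($*$), $D_i\cap D_j$ is a
  class of size two.  We obtain three disjoint pairs,
  \[
    D_i\cap D_j,\qquad (D_i\sm D_j)\cup i,\qquad \{z,j\},
  \]
  any two of which form a circuit.  Take as $\bb{12}$ the pair whose
  heavier element is lightest, and as $\bb3,\bb4$ the heavier elements
  of the other two pairs.  Their partners are $\ell$ and $k$.
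\end{proof}

We now fix the order on $F$ and the staircases $\G_J$.  To each $I$
with $D_I\ne B$ we also assign an \emph{extender} $e(I)$, which will
serve in (C3).

\begin{definition}[Type I]\label{def:I}
  If $\bb{12}<\bb3$ and some element has support $\bb{12}$, choose one
  and call it $\ell_2$.  If some element has support $\bb{134}$, choose
  one and call it $\ell_1$.  Otherwise these symbols are undefined, and
  rules that involve them are skipped.
  \begin{itemize}
  \item The order begins with $k$, then $\ell_2$, then $\ell_1$, then
    the other elements with support $\bb{134}$.  The rest follow by
    decreasing support, where supports are compared as binary numbers
    with $\bb4$ as the leading digit.
  \item The extender is $\ell_2$ if $\bb2\notin D_I$.  Failing that, it
    is $\ell_1$ if $\bb1\notin D_I$ and no element of $I$ has support
    $\bb{34}$.  Failing that, it is $k$.
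  \item The pair $\{\ell_2,q\}$ is forced if $\bb2\notin D_q$.  The pair
    $\{\ell_1,q\}$ is forced if $\bb1\notin D_q$ and $D_q\ne\bb{34}$.
    The pair $\{k,q\}$ is forced if $X\ne\emptyset$, except when
    $X=\bb1$ and $\ell_1$ is defined, or $X=\bb2$ and $\ell_2$ is
    defined.  All other pairs are standard.
  \end{itemize}
\end{definition}

\begin{definition}[Type II]\label{def:II}
  The order begins with $k,\ell$, and the rest follow by decreasing
  support.  The extender is $\ell$ if $D_I=\bb{124}$, and $k$
  otherwise.  The pair $\{k,\ell\}$ is special, which is possible by
  ($*$).  Any other pair $\{k,q\}$ with $X\ne\emptyset$, or
  $\{\ell,q\}$ with $\bb3\notin D_q$, is forced.  All remaining pairs
  are standard.
\end{definition}

The support of $e(I)$ is not contained in $D_I$, so $I\cup e(I)$ is
independent.  The extender precedes $I$, except when $e(I)=\ell$ and
$k\in I$.

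\begin{lemma}\label{lem:list}
  These choices have the following properties.
  \begin{enumerate}
  \item[(a)] An irregular staircase is one of
    \begin{gather*}
      \bb1|\bb3|\bb2|\bb4,\quad \bb1|\bb2|\bb{34},\quad \bb1|\bb3|\bb{24},
      \tag{S1}\\
      \bb2|\bb3|\bb1|\bb4,\quad \bb2|\bb3|\bb{14}, \tag{S2}\\
      \bb{12}|\bb3|\bb4 \text{ with } \bb{12}<\bb3, \tag{S3}\\
      \bb2|\bb{13}|\bb4,\quad \bb2|\bb4|\bb{13}. \tag{S4}
    \end{gather*}
    Those in {\rm(S1)} and {\rm(S2)} are square.  In
    {\rm(S2)}--{\rm(S4)} the first element is $k$, and the last corner
    dominates $(\bb{23},\bb4)$.  In {\rm(S4)} it also dominates
    $(\bb{23},\bb{13})$, the type is {\rm I}, and $\ell_2$ is undefined.
  \item[(b)] In a staircase with two classes, other than
    $\bb2|\bb{134}$, each private class is at the end of the element it
    is private to.
  \item[(c)] Let $|I|\le2$, $e=e(I)$, and $i\in I$.  Then $D_e\sm D_i$ is
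    at the end of $e$ in $\G_{\{e,i\}}$, except possibly when $e=k$,
    the type is {\rm I}, $D_i=\bb{234}$, and the other element of $I$
    has support $\bb{34}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) By Lemma~\ref{lem:stair}(c) we need only consider forced pairs
  $p<q$ with $X\subseteq\bb{12}$ and $u\notin X$.  This excludes
  $p=\ell$.  It also excludes $p=\ell_2$, since then $\bb2\in X$ and
  $D_q\cap\bb{34}=Y$ is a single class or empty.  For $p=\ell_1$ we must
  have $D_q=\bb{234}$ and $Y=\bb2$, which gives the first two staircases
  of (S1).

  For $p=k$ in type I, $X$ is $\bb1$, $\bb2$, or $\bb{12}$, and we run
  through the partitions of $B\sm X$.  The only irregular possibility
  missing from the list has $X=\bb1$ and a class $\bb{23}$.  It is not
  forced if $\ell_1$ is defined, and otherwise it does not occur by
  Lemma~\ref{lem:basis}.

  For $p=k$ in type II we have $\bb4\in D_q$.  Applying ($*$) with $k$
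  and with $\ell$ excludes $|D_q|=2$ and leaves $\bb1|\bb3|\bb{24}$ and
  $\bb2|\bb3|\bb{14}$.  The remaining claims are read off the list.

  (b) This is clear unless $X=\emptyset\ne Y$, that is,
  $D_p\subsetneq D_q$.  The order allows this only for $D_p=\bb{134}$
  and for $p=\ell_2$.  In the second case $Y$ is heavier than $\bb{12}$
  and comes last.

  (c) The pair $\{e,i\}$ is forced or special, unless $e=k$ and one of
  the two exceptions in Definition~\ref{def:I} applies.  The exception
  $X=\bb2$ would make $\ell_2$ the extender.  The exception $X=\bb1$
  would make $\ell_1$ the extender, unless $I$ has an element with
  support $\bb{34}$.
\end{proof}

\section{Matroids with $d+4$ parallel classes}\label{sec:main}

Let $|I|=3$ and $\sigma=\sigma_I$.  The rank one matroid $M_I$ consists
of the loops $L=B\cap\cl(I)$ and one parallel class $Z=B\sm L$.  Put
$c=\min Z$, so that $\sigma$ is a bijection from $I$ to $B\sm c$.  Call
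an order ideal \emph{good} for $I$ if it satisfies (C1) and (C2) and
contains $\sigma$.  We show that every triple has one.  By
Lemmas~\ref{lem:sigma}(b) and~\ref{lem:stair}(b), the restriction of
$\sigma$ to any pair $J\subset I$ is contained in $\G_J$.

We begin with the triples needed for purity.  The construction is a
deletion--contraction gluing of the kind used in~\cite[Section~2]{CKV}.

\begin{lemma}\label{lem:ext}
  If $I=J\cup e(J)$ for some pair $J$, then $I$ has a good order ideal
  that contains $\G_J$ for every such $J$.
\end{lemma}
\begin{proof}
  Put $e=e(J)$ and $P=D_e\sm D_J$.  The elements of $P$ are coloops of
  $M_J$ but not of $M_I$, and $M_I\sm P=M_J\sm P$.  If $|P|=2$, this
  matroid has rank zero, so $P=Z$.  If $P=\{x\}$ with $x\in Z$, then
  $|Z|\ge3$, because deleting $x$ from $M_I$ creates no coloop.  So
  either $P$ is a circuit and a component of $M_I$, or $P=\{x\}\subset
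  Z$ with $|Z|\ge3$.

  Take the corners $(w,P)$, where $w$ runs over the corners of $\G_J$
  and the last coordinate belongs to $e$.  In the second case add the
  \emph{extra corner} $(\sigma_J,x+y)$, where $y$ is the element of
  $B\sm x$ missed by $\sigma_J$.  The first corners give the generating
  function $\langle P\rangle H(M_J)$.  Since $\G_J$ contains $\sigma_J$,
  the extra corner adds $t^{a_x}\prod_{\gamma\ne x}\langle\gamma\rangle$.
  Thus (C1) holds by~\eqref{eq:dc}.

  For (C2) we check the pairs $\{e,i\}$ with $i\in J$.  We have $w_i\le
  D_i$ and $P\subseteq D_e\sm D_i$, so Lemma~\ref{lem:list}(c) handles
  the corners $(w,P)$ outside its exceptional case.  In that case
  $P=\bb1$.  Also $i$ is the first element of $J$, so $w_i\le\bb{23}$ by
  Lemma~\ref{lem:stair}(b).  The staircase of $\{k,i\}$ contains
  $(\bb1,\bb{23})$, because either $g\ge\bb{23}$ or it has four classes
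  and $W-f\ge\bb{124}$.

  For the extra corner, pass to $M/x$ and put $e$ first.  There the
  matching of $I$ is $(\sigma_J,y)$, and the classes of $\{e,i\}$ change
  only by the removal of $x$ from $X$.  Unless the pair is special,
  Lemmas~\ref{lem:sigma}(b) and~\ref{lem:stair}(b) give
  $(y,\sigma_J(i))\le(W-x-g,g)$, as required.  For the special pair we
  have $y\in\bb{12}$, and one of $(\bb4,\bb{123})$ and $(\bb{124},\bb3)$
  works.

  If $e$ precedes $J$, then $\sigma=\sigma_J$ on $J$.  So either
  $\sigma(e)\in P$, or $P=\{c\}$ and $\sigma(e)=y$.  If $e=\ell$, then
  $\sigma(e)=\bb3\in P$ by Lemma~\ref{lem:sigma}(c).  In all cases
  $\sigma$ is contained.

  Finally, $J$ is unique unless $I=\{k,\ell,i\}$ with
  $D_i\subseteq\bb{12}$.  Then both choices of $J$ give the same
  corners, which we list in the order $k,\ell,i$.  If $D_i=\{\gamma\}$
  and $\bb{12}=\{\gamma,\gamma'\}$, they are
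  $(\bb4+\gamma',\bb3,\gamma)$ and $(\bb4,\bb3+\gamma',\gamma)$.  If
  $D_i=\bb{12}$, then $\bb3$ and $\bb4$, being parallel in
  $M_{\{k,\ell\}}$, are both in $L$ or both in $Z$.  In the first case
  the only corner is $(\bb4,\bb3,\bb{12})$.  In the second there are
  also $(\bb{14},\bb3,\bb2)$ and $(\bb4,\bb{13},\bb2)$.
\end{proof}

\begin{lemma}\label{lem:small}
  If $|Z|\le2$, then $I$ has a good order ideal.
\end{lemma}
\begin{proof}
  If $|Z|=1$, take the box with corner $\sigma$.  Let $Z=\{c,z\}$.  In
  $M/c$ give $z$ the weight $c+z$, reorder $B\sm c$ by weight, and let
  $\tau$ be the resulting matching of $I$.  The box with corner $\tau$
  satisfies (C1).

  The elements $c$ and $z$ are in series in $M|(B\cup I)$.  So for each
  pair $J\subset I$ the weights of the classes are unchanged, and
  Lemmas~\ref{lem:sigma}(b) and~\ref{lem:stair}(b) in $M/c$ give (C2)
  for standard and forced pairs.  For the special pair we must have
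  $Z=\bb{12}$.  Its matching in $M/c$ is $(\bb4,\bb3)$ or
  $(\bb4,\bb{12})$, and both lie below $(\bb4,\bb{123})$.

  To see that $\sigma\le\tau$, let $S$ consist of the elements of $B\sm
  c$ whose new weight is at most that of $\tau(i)$.  Then
  $i\in\cl(S\cup c\cup I_{>i})$.  If $z\notin S$, we may omit $c$,
  because $S\subseteq\cl(I)$ and $c\notin\cl(I)$.  Either way $i$ is
  spanned by $I_{>i}$ and elements whose old weight is at most the new
  weight of $\tau(i)$.
\end{proof}

From now on $|Z|\ge3$.  Thus $c=\bb1$, unless $L=\{\bb1\}$ and
$c=\bb2$.  For a bijection $\rho\colon I\to B\sm c$, the \emph{star} of
$\rho$ has one corner for each $i$ with $\rho(i)\in Z$, obtained by
adding $c$ to the $i$th coordinate of $\rho$.  It is the disjoint union
of the box of $\rho$ and one slab for each corner, so its generating
function is
\[
  \prod_{\gamma\in B\sm c}\langle\gamma\rangle\cdot
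  \Bigl(1+\sum_{z\in Z\sm c}t^{a_z}\frac{\langle c\rangle}{\langle z\rangle}\Bigr).
\]
This is $H(M_I)$, by~\eqref{eq:dec} for the basis $\{c\}$ of $M_I$.  So
every star satisfies (C1).

Call a pair $J\subset I$ \emph{looped} if $M_J$ has a loop $\beta$.
Then $L=\{\beta\}$, and $J$ has just two classes, $\{\beta\}$ and a set
$Z'\subseteq Z$ with at least two elements.  If $L=\{\beta\}$ and $J$ is
not looped, then $M_J/\beta=M_I\sm\beta$.  Hence:
\begin{itemize}
\item[($**$)] If $L\ne\emptyset$ and $J$ is not looped, then the three
  elements of $Z$ lie in three different classes of $J$.
\end{itemize}
In particular, if $J$ has at least three classes, then $W-f-g\ge c$.

\begin{lemma}\label{lem:star}
  Let $|Z|\ge3$.
  \begin{enumerate}
  \item[(a)] If a looped pair has $\max Z\notin Z'$, then $\sigma$
    matches the third element of $I$ to $\max Z$.
  \item[(b)] The star of $\sigma$ is good unless one of the following
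    holds.
    \begin{enumerate}
    \item[(A)] In some looped pair, $\beta$ is at the end of an element
      $m$ with $\sigma(m)\in Z$ and $\sigma(m)+c>\beta$.
    \item[(B)] For some irregular pair $p<q$ with $\sigma(q)\in Z$, the
      staircase does not contain $(\sigma(p),\sigma(q)+c)$.
    \end{enumerate}
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The element $\max Z$ is private to the third element $j$, so
  $\sigma(j)\ge\max Z$.  If the claim fails, then $\max Z=\bb3$ and
  $\sigma(j)=\beta=\bb4$.  So $\bb{34}\subseteq D_j$, and $j$ is the last
  element of $I$ whose support contains $\bb4$.  Some element of the pair
  has $\bb4$ but not $\bb3$ in its support.  The only such element that
  can precede $j$ is $k$ in type II.  The other element of the pair then
  forms a circuit with $k$ and $\bb4$, so its support is $\bb{12}$.  Now
  ($*$) gives $D_j=\bb{34}$, which contradicts ($*$) for $j$ and $k$.

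  (b) Let $\{m,n\}$ be looped, with $Z'$ at the end of $n$.  Any $z\in
  Z\sm c$ satisfies $z+c\le Z'$, unless $z=\max Z\notin Z'$.  So by (a)
  only (A) can go wrong for this pair.

  A pair with two classes that is not looped is square, and $c=\bb1$ by
  ($**$).  A regular pair with at least three classes contains $(u,v+c)$
  and $(u+c,v)$, by its first and last corners.  An irregular pair
  contains $(u+c,v)$ by Lemma~\ref{lem:list}(a).  For (S1) with
  $c=\bb2$, note that ($**$) leaves only $\bb1|\bb3|\bb2|\bb4$.
\end{proof}

\begin{lemma}\label{lem:A}
  If {\rm(A)} holds, then $I$ has a good order ideal.
\end{lemma}
\begin{proof}
  Put $z=\sigma(m)$.  The looped staircase contains the restriction of
  $\sigma$, so $c<z<\beta$.  Hence $\beta\in\bb{34}$, $c=\bb1$, and
  $z<\beta<z+\bb1$.  Let $m'=\sigma^{-1}(\beta)$, and let $\rho$ arise
  from $\sigma$ by exchanging the values at $m$ and $m'$.  The star of
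  $\rho$ contains $\sigma$, through its corner at $m'$.  We verify (C2).

  By Lemma~\ref{lem:list}(b) we have $\beta\in D_m$.  If two pairs are
  looped, their common element is parallel to $\beta$, and the same
  lemma shows that it is $m$.  So every looped pair contains $m$ and has
  $\beta$ at its end.  The $m$th coordinate of each corner is $\beta$.
  The other coordinate is at most $Z'$ by Lemma~\ref{lem:star}(a), since
  a third element matched to $\max Z$ is neither $m$ nor $m'$.

  Let $J$ be a pair that is not looped.  All corners are at most
  $\sigma+(\bb1,\bb1,\bb1)$, so we may assume that $J$ is not square.  It
  then has three classes.  Suppose that $J$ is regular.  If $m\notin J$,
  then $\rho\le\sigma$ on $J$, and the first and last corners suffice.
  If $m\in J$, then by ($**$) the class of $\beta$ has size two.  By
  Lemma~\ref{lem:stair}(d) it does not contain $\bb4$.  So $\beta=\bb3$
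  and $\{u,v\}=\bb{34}$.  The class at the end of $m$ then weighs at
  least $\beta$, and the corner that separates it from the rest
  suffices.

  It remains to treat $J=\{k,q\}$ in (S3) or (S4).  In (S3), the set
  $D_q=\bb{34}$ would be a union of circuits of $M_I$ with exactly one
  loop, which is impossible.  In (S4), ($**$) gives $\beta=\bb3$, so
  $z=\bb2$.  Since $\sigma(k)\ne\bb4$, the element $k$ is $m'$ or $m$.
  If $k=m'$, the corners restricted to $J$ lie below $(\bb{12},\bb4)$ or
  $(\bb2,\bb{14})$, and $\G_J$ contains both.  If $k=m$, the third
  element $j$ forms a circuit with $k$ and $\bb3$.  Thus
  $\bb{124}\subseteq D_j$, so $j>q$ and $\sigma(j)=\bb4$.  Then
  $\rho(q)=\bb2$, and $\G_J$ contains $(\bb3,\bb{12})$.
\end{proof}

\begin{lemma}\label{lem:B}
  If {\rm(B)} holds and {\rm(A)} does not, then $I$ has a good order
  ideal.
\end{lemma}
\begin{proof}
  Let $p<q$ be any pair as in (B), and let $j$ be the third element.  If
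  $c=\bb1$, the staircase is not square.  If $c=\bb2$, the only candidate
  in (S1) is $\bb1|\bb3|\bb2|\bb4$, and it contains $(\bb3,\bb{24})$.  So
  (S1) does not occur, and $p=k$, $\bb2\in X$, $\bb{34}\subseteq D_q$.
  The first corner shows that $\sigma(k)>X$, hence $\sigma(k)=\bb3$.

  As $k$ comes first, the matching of $\{q,j\}$ misses $\bb3$.
  Therefore $\bb3$ and $\bb4$ lie in one class $Q$ of $\{q,j\}$.  If
  $\sigma(q)\ne\bb4$, then $\sigma(q)=\bb2$ and $c=\bb1$, but (S3) and
  (S4) contain $(\bb3,\bb{12})$.  So $\sigma(q)=\bb4$.  In particular,
  the corner at $q$ is the only corner of the star of $\sigma$ that
  violates (C2).  We list coordinates in the order $k,q,j$.

  \emph{Case 1: $\bb3\in Z$.}  Replace the corner
  $(\bb3,\bb4+c,\sigma(j))$ by $(c,\bb{34},\sigma(j))$.  The box of
  $\sigma$ is still covered by the corner at $k$, and the slab at $q$
  merely has two of its sides exchanged.  So (C1) is preserved.  The
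  staircase of $\{k,q\}$ contains $(c,\bb{34})$, as its first corner is
  $(X,D_q)$.  In $\{q,j\}$ the class $Q$ is the heaviest, and it is at
  the end of $q$ because $\sigma(q)=\bb4$.  Since $\sigma(j)$ lies in
  another class, this staircase contains $(\bb{34},\sigma(j))$.  On
  $\{k,j\}$ the new corner is below $\sigma$.

  \emph{Case 2: $L=\{\bb3\}$.}  Here $c=\bb1$, and (S3) is impossible as
  in the previous proof.  So we are in (S4), and $D_q=\bb{134}$.  The
  complement of $Q$ is a circuit of $M_{\{q,j\}}$ that avoids $L$, so it
  is $\bb{12}$.  In particular $\bb2\in D_j$, whence $j>q$.  As
  $\sigma(q)=\bb4$, the support of $j$ avoids $\bb4$ and hence all of
  $Q$.  Thus $D_j=\bb{12}$.  Since $\ell_2$ is undefined,
  $\bb{12}>\bb3$.

  Take the star with corners $(\bb{12},\bb4,\bb3)$ and
  $(\bb2,\bb{14},\bb3)$.  It contains $\sigma=(\bb3,\bb4,\bb2)$.  It
  satisfies (C2), because the staircase of $\{k,q\}$ contains
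  $(\bb2,\bb{134})$ and $(\bb{23},\bb4)$, while those of $\{k,j\}$ and
  $\{q,j\}$ both have first corner $(\bb{34},\bb{12})$.
\end{proof}

\begin{proposition}\label{prop:four}
  Every connected matroid of rank four, with arbitrary weights, has a
  compatible family for a suitable basis.
\end{proposition}
\begin{proof}
  Use the choices of Section~\ref{sec:basis} for $|I|\le2$.  For a
  triple take the order ideal of Lemma~\ref{lem:ext} where it applies,
  and otherwise a good one from
  Lemmas~\ref{lem:small}--\ref{lem:B}.  If $|I|=4$, then $M_I$ consists
  of loops, and we take the box with corner $\sigma_I$.  It satisfies
  (C1).  It satisfies (C2) by Lemma~\ref{lem:sigma}(b), since each
  triple contains its own matching.

  We check (C3) with $e=e(I)$.  It is trivial for $I=\emptyset$.  It
  follows from Lemma~\ref{lem:list}(c) for $|I|=1$, and from
  Lemma~\ref{lem:ext} for $|I|=2$.  If $|I|=3$ and $D_I\ne B$, then
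  $\G_I$ is the box of $\sigma_I$, so it suffices that $\sigma_{I\cup e}$
  restricts to $\sigma_I$.  This is clear if $e$ precedes $I$.  Otherwise
  $e=\ell$ is matched to $\bb3$.  The restriction is then at most
  $\sigma_I$ and has the same image, so the two agree.
\end{proof}

\begin{example}
  Let $\Delta$ be the Fano matroid with parallel classes of any sizes.
  Then $M=F_7^*$ is of type II, and $F=\{k,\ell,q\}$.  Suppose that
  $D_q=\bb{234}$ and $\bb{23}<\bb4$.  The staircases of $\{k,\ell\}$,
  $\{k,q\}$, and $\{\ell,q\}$ are
  \[
    \bb4|\bb{12}|\bb3,\qquad \bb1|\bb3|\bb{24},\qquad \bb{23}|\bb1|\bb4 .
  \]
  The triple has $L=\{\bb2\}$ and $\sigma=(\bb2,\bb3,\bb4)$, and its star
  has corners $(\bb2,\bb{13},\bb4)$ and $(\bb2,\bb3,\bb{14})$.  These
  eight corners give the eight maximal monomials of the order ideal.
\end{example}

\begin{theorem}\label{thm:main}
  If every connected component of $M$ has rank at most four, then the
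  $h$-vector of every series extension $M(a)$ is a pure $O$-sequence.
  In particular, this holds for the dual of any matroid of rank $d$ with
  at most $d+4$ parallel classes.
\end{theorem}
\begin{proof}
  The product of pure order ideals in disjoint sets of variables is
  pure, and coloops do not affect the $h$-polynomial.  So we may assume
  that $M$ is connected and not a coloop.  If $M(a)$ has rank at most
  three, its $h$-vector is a pure $O$-sequence by~\cite{DKK,HSZ}.
  Otherwise $M(a)$ is a series extension of a connected matroid of rank
  exactly four, and Propositions~\ref{prop:four} and~\ref{prop:glue}
  apply.
\end{proof}

\section{The search for counterexamples}\label{sec:search}

If $\Delta$ has rank $d$ and $p$ parallel classes, then the last nonzero
entry of the $h$-vector of its dual is at least
$p-d+1$~\cite[Remark~4.4]{CV}.  Cohen-Macaulay type at most five
therefore forces $p\le d+4$.  So Theorem~\ref{thm:main} contains the
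small type theorem of~\cite[Section~3]{CKV}, without the computer
enumeration used there.  For graphs it reads as follows.

\begin{corollary}
  Stanley's conjecture holds for the cycle matroid of every
  $2$-connected graph with at most five vertices of degree at least
  three.
\end{corollary}
\begin{proof}
  Such a graph is a subdivision of a multigraph on at most five
  vertices.
\end{proof}

If there is a counterexample to the conjecture, there is a connected
one.  By Theorem~\ref{thm:main}, it still has rank at least five after
each series class is contracted to a single element.  In particular, no
choice of multiplicities on a rank three matroid with seven points, or
on a rank four matroid with eight points, is dual to a counterexample.
This covers the example on twenty vertices that was settled by a search
in~\cite[Section~4]{CKV}.

Section~\ref{sec:glue} applies in every rank, but our construction does
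not reach $p=d+5$.  There $M_I$ has rank two for a triple $I$, and stars
no longer realize its $h$-polynomial.

\end{document}
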